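\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{nota}{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Proj}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\YY}{\mathcal Y}
\newcommand{\I}{\mathcal I}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Ltensor}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

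\begin{document}

\title[]{A short proof of Bridgeland's theorem on stable sheaves on elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14D20, 14J27, 14J60}

\begin{abstract}
We give a short proof of Bridgeland's birational description of moduli spaces of stable sheaves on an arbitrary relatively minimal elliptic surface. His criterion for the birational map to be an isomorphism is proved when the fibres are integral, and is shown to be false in general.
\end{abstract}

\maketitle

\section{Introduction}

Friedman [8] discovered that moduli spaces of rank 2 sheaves of odd fibre degree on an elliptic surface are birational to Hilbert schemes of points. Bridgeland [6] extended this to every rank by means of a relative Fourier-Mukai transform. At the same time Yoshioka [15] treated surfaces with irreducible fibres using elementary modifications.

To prove irreducibility, Bridgeland appeals to the theorem of Gieseker-Li and O'Grady on moduli spaces with large $c_2$. In this paper we replace that theorem by one application of Serre duality, which deals with all types of fibre at once. We also shorten the construction of the birational map.

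\subsection{}
Let $\pi:X\to C$ be a relatively minimal elliptic fibration of a smooth complex projective surface, with fibre class $f$. Fix a Chern class
$$(r,c_1,c_2)=(r,\Lambda,k)\in\Z\times\NS(X)\times\Z,$$
with $r>1$ coprime to $d=\Lambda\cdot f$. Define $t$ by
$$2t=2rk-(r-1)\Lambda^2-(r^2-1)\chi(\OO_X),$$
and suppose that $t\geq0$.

Call a sheaf \emph{$f$-stable} if it is torsion-free and restricts to a stable bundle on the general fibre. For polarizations close enough to $f$, stability, semistability and $f$-stability agree for sheaves of the given class ([8], Theorem I.3.3 in rank 2; [4], section 2.2 in general). We write $\M=\M_X(r,\Lambda,k)$ for the resulting projective moduli scheme.

\subsection{}
Let $a,b$ be the integers determined by
$$br-ad=1,\qquad 0<a<r.$$
The stable bundles of rank $a$ and degree $b$ on the smooth fibres of $\pi$ are parameterised by an open subset of a relatively minimal elliptic surface $J_X(a,b)$ over $C$, which is constructed in section 3. Let $m\geq1$ be the largest multiplicity of a fibre of $\pi$.

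\begin{thm}\label{main}
Put $Y=J_X(a,b)$.
\begin{enumerate}
\item[(i)] The scheme $\M$ is non-empty, smooth and irreducible, and is birational to $\Pic^\circ(Y)\times\Hilb^t(Y)$.
\item[(ii)] Suppose that $r>amt$, and that either $t\leq1$ or all fibres of $\pi$ are irreducible. Then the birational map is an isomorphism. In particular, when all fibres are integral it is an isomorphism for $r>at$.
\end{enumerate}
\end{thm}

Part (i) has the full generality of [6], Theorem 1.1. That theorem goes on to assert an isomorphism for $r>at$ with no condition on the fibres. We do not prove that assertion, because it is false. Neither the factor $m$ nor the irreducibility hypothesis can be deleted from (ii).

\begin{thm}\label{false}
There are examples with $(r,a,t)=(3,1,2)$ in which the varieties $\M$ and $\Pic^\circ(Y)\times\Hilb^t(Y)$ are not isomorphic. One can arrange either that all fibres of $\pi$ are irreducible, or that all are reduced.
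\end{thm}

The step in [6] which needs integral fibres is in section 7.2, where the restriction of an ideal sheaf to a fibre is replaced by a stable sheaf with first Chern class $f$.

\subsection{}
The birational map is Bridgeland's. It comes from an equivalence $\Phi:D(Y)\to D(X)$ whose kernel is a universal sheaf $\PP$. Section 3 proves that $\Phi$ is an equivalence, which is Theorem 1.2 of [6]. No novelty is claimed there: the argument combines [6], section 4 with Bridgeland's later proof in [7], and goes back to Mukai [13].

The simplifications are in sections 4 and 5. After a twist we may take $\Lambda$ to be ample, and we use $\Lambda$ itself as the polarization defining $Y$. Both halves of the proof then become statements about the integer
$$\delta(S)=r\chi(S)-\Lambda\cdot c_1(S)$$
attached to a sheaf $S$ supported on fibres. In section 4 we show that the transform of an ideal sheaf is a sheaf by comparing two bounds for $\delta$ of its first cohomology. In section 5 we show that the inverse transform of a very general point of any component of $\M$ is locally either a line bundle or the ideal of a point.

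Besides the theorem of Gieseker-Li and O'Grady, this removes from the proof in [6] the theory of transforms on elliptic curves, the flatness of $\PP$ over $X$, the description of $X$ as a moduli space on $Y$, and the study of the inverse kernel and its stability.

The closest precedent for section 5 is Yoshioka's proof [15] for irreducible fibres. He deforms the restriction of a sheaf to a fibre, treats singular and smooth fibres separately, and counts dimensions of Harder-Narasimhan strata. His later paper [16] studies the birational map by wall-crossing when there are reducible and multiple fibres, using a classification of stable sheaves on fibres and dimension estimates for their stacks. We need neither the strata nor the classification. Lowering $t$ by modifications along fibres is an idea from [8] and [15], and using $t\geq0$ to bound such modifications appears in Bernardara and Hein [4]. Stability measured by $\delta$ is an instance of the twisted stability used in [16]. We have not seen Theorem \ref{false} stated elsewhere.

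\begin{nota}
Sheaves are coherent and points are closed. We write $D(X)$ for the bounded derived category, $\omega$ for the canonical bundle of $X$, and $q(X)=h^1(\OO_X)$. The scheme-theoretic fibre over $p\in C$ is $X_p=m_pF_p$, where $m_p$ is its multiplicity. A \emph{fibre sheaf} is a sheaf supported on finitely many fibres.
\end{nota}

\section{Standard Results}

This section collects the general theory on which the proof rests.

\subsection{}
By the canonical bundle formula, $\omega$ is defined by a vertical divisor, and some positive power of $\omega$ is pulled back from $C$. By Zariski's lemma, a divisor $D$ supported on $X_p$ has $D^2\leq0$, with equality only for the integer multiples of $F_p$. See [3], V.12 and III.8.

For an object $E$ of $D(X)$ and a fibre sheaf $S$, Riemann-Roch gives
\begin{equation}\label{rr}
\chi(E,S)=\chi(S,E)=r(E)\chi(S)-c_1(E)\cdot c_1(S).
\end{equation}
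Put $2t(E)=\chi(\OO_X)-\chi(E,E)$, so that $t(E)=t$ for $E\in\M$. In terms of classes in the Grothendieck group, \eqref{rr} implies
\begin{equation}\label{change}
t([E]\pm[S])=t(E)\mp\chi(E,S)+\tfrac12c_1(S)^2.
\end{equation}

\subsection{}
An $f$-stable sheaf $E$ is simple on the generic fibre, where $\omega$ is trivial. Any map $E\to E\otimes\omega$ is therefore multiplication by a rational section of $\omega$, and taking the trace shows that this section is regular. By Serre duality the trace-free part $\Ext^2(E,E)_0$ vanishes. Likewise $\Hom(E,E)=\C$. Hence
\begin{equation}\label{positive}
2t(E)=\dim\Ext^1(E,E)_0\geq0,\qquad \dim\Ext^1(E,E)=q(X)+2t(E).
\end{equation}
A moduli space of stable sheaves has tangent space $\Ext^1(E,E)$ at $E$, and in positive rank it is smooth wherever $\Ext^2(E,E)_0=0$ ([1], [12]; see [11], section 4.5). So $\M$ is smooth, and all its components have dimension $q(X)+2t$. It is a fine moduli space because $r$ and $d$ are coprime ([11], Theorem 4.6.5).

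\subsection{}
Given a polarization $H$, the slope of a non-zero fibre sheaf $S$ is
$$\mu(S)=\chi(S)/(H\cdot c_1(S)),$$
taken to be $+\infty$ if $S$ has finite length. We call $S$ \emph{stable} if it is pure of dimension 1 and all its non-zero proper subsheaves have smaller slope. A stable fibre sheaf is simple, so it is supported on one fibre. If $e$ is coprime to $H\cdot D$, the stable fibre sheaves with $c_1=D$ and $\chi=e$ have a fine projective moduli scheme $\YY(D,e)$ ([14]; [11], Theorems 4.3.4 and 4.6.5).

On an elliptic curve, a bundle of coprime rank and degree is stable iff it is indecomposable, and the moduli space of such bundles is isomorphic to the curve [2].

\subsection{}
Let $Y$ be a smooth projective surface and $\PP$ a $Y$-flat sheaf on $X\times Y$. The integral functor
$$\Phi:D(Y)\lra D(X),\qquad \Phi(G)=\mathbf R\pi_{X*}(\PP\Ltensor\pi_Y^*G),$$
sends $\OO_y$ to $\PP_y$. It has left and right adjoints, which are again integral functors. The criterion of Bondal and Orlov ([5], Theorem 1.1) says that $\Phi$ is fully faithful if each $\PP_y$ is simple and $\Ext^*(\PP_y,\PP_{y'})=0$ for $y\neq y'$. If $\Phi$ is an equivalence, it commutes with Serre functors and induces a parity-preserving isomorphism on rational cohomology ([10], Lemma 1.30 and Proposition 5.33). We write $\Phi^i(G)$ for the cohomology sheaves of $\Phi(G)$.

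Two consequences of Nakayama's lemma will be used. A complex whose derived fibre at a point is concentrated in degree 0 is a vector bundle near that point. A complex on $X\times T$ whose derived restrictions to the slices $X\times\{s\}$ are sheaves is a $T$-flat sheaf ([10], Lemma 3.31).

\section{The Surfaces $J_X(a,b)$ and their Transforms}

Here we construct $Y$ and $\Phi$. The polarization $H$ is arbitrary for now.

\subsection{}
The following result is stated for any class of fibre sheaves, since that is how it will be used in section 5.

\begin{prop}\label{equiv}
Suppose that $e$ is coprime to $H\cdot D$ and that $\dim\YY(D,e)\geq2$. Then $\YY(D,e)$ is a smooth connected surface, and $D$ is a positive integer multiple of $f$. Any universal sheaf $\PP$ satisfies $\PP_y\otimes\omega\cong\PP_y$ for all $y$, and defines an equivalence $\Phi$.
\end{prop}

\begin{proof}
Let $Y$ be an irreducible component of dimension at least 2, and let $y\in Y$. The sheaves $\PP_y$ and $\PP_y\otimes\omega$ are stable of the same slope, so
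$$2\leq\dim\Ext^1(\PP_y,\PP_y)=1+\dim\Hom(\PP_y,\PP_y\otimes\omega)+D^2\leq2.$$
Thus $\YY(D,e)$ is smooth of dimension 2 along $Y$, and we have $D^2=0$ and $\PP_y\otimes\omega\cong\PP_y$. If $y'$ is any other point of $\YY(D,e)$, then $\Ext^i(\PP_y,\PP_{y'})$ vanishes for $i=0,2$ by stability and Serre duality, and so for $i=1$ by \eqref{rr}. Hence $\Phi:D(Y)\to D(X)$ is fully faithful.

Call an object $B$ of $D(X)$ \emph{null} if $\Ext^*(\PP_y,B)=0$ for all $y\in Y$. By Serre duality it is equivalent to ask that $\Ext^*(B,\PP_y)=0$ for all $y\in Y$. So the null objects form the kernel of both adjoints of $\Phi$, and there are no non-zero maps in either direction between null objects and the image of $\Phi$. Let $\Phi^!$ be the right adjoint. For any $A$, the third term of the triangle
$$\Phi\Phi^!A\lra A\lra B\lra\Phi\Phi^!A[1]$$
is null, so the triangle splits. Every indecomposable object is therefore either null or in the image of $\Phi$.

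If $x$ lies in the support of some $\PP_y$ then $\OO_x$ is not null, so it is in the image. As $\Hom(\OO_X,\OO_x)\neq0$ for every $x\in X$, it follows first that $\OO_X$ is in the image, and then that every $\OO_x$ is. So null objects are zero, $\Phi$ is an equivalence, and $\YY(D,e)$ has no points outside $Y$. Finally, take $x$ on a smooth fibre. Since $\OO_x$ is not null, some $\PP_y$ is supported on this fibre, and so $D$ is a positive integer multiple of $f$.
\end{proof}

\subsection{}
Let $a>0$ and $b$ be any integers with $b$ coprime to $a(H\cdot f)$, and put $Y=\YY(af,b)$. Each smooth fibre of $\pi$ contributes a curve to $Y$, so $\dim Y\geq2$ and Proposition \ref{equiv} applies.

Locally on $Y$, the support of $\PP$ lies over an affine open subset of $C$. Since $\PP$ is a flat family of simple sheaves, functions on this subset act on $\PP$ through functions on $Y$. This defines a morphism $\hat\pi:Y\to C$ and makes $\PP$ a sheaf on $X\times_CY$. The same holds for any flat family of these sheaves, so $Y$ is the relative moduli space called $J_X(a,b)$ in [6]. Its general fibre $Y_p$ is isomorphic to $X_p$. The projection formula gives
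\begin{equation}\label{linear}
\Phi(G\Ltensor\hat\pi^*A)\cong\Phi(G)\Ltensor\pi^*A,
\end{equation}
naturally in $A\in D(C)$.

Write $\omega^n=\pi^*A$ with $n>0$. Since $\Phi$ commutes with Serre functors, \eqref{linear} shows that $\omega_Y^n\cong\hat\pi^*A$. So $Y$ is relatively minimal. The surfaces $X$ and $Y$ have the same Euler number by 2.4, and both have $c_1^2=0$, so Noether's formula gives
\begin{equation}\label{noether}
\chi(\OO_Y)=\chi(\OO_X).
\end{equation}
A relatively minimal elliptic surface is determined by its generic fibre ([3], III.8.4). Hence $J_X(a,b)$ is independent of $H$, and twisting by a divisor $B$ shows that $J_X(a,b)\cong J_X(a,b+aB\cdot f)$.

\begin{lemma}\label{slope}
If $Q$ is a non-zero fibre sheaf with $\Hom(Q,\PP_y)=0$ for all $y\in Y$, then $\mu(Q)>\mu(\PP_y)$.
\end{lemma}

\begin{proof}
Otherwise $Q$ has a stable quotient $Q'$ with $\mu(Q')\leq\mu(\PP_y)$. We have $\Hom(Q',\PP_y)=0$, and so $\Ext^2(\PP_y,Q')=0$. A non-zero map $\PP_y\to Q'$ would be an isomorphism by stability, so there is none. Since $\chi(\PP_y,Q')=0$, the non-zero sheaf $Q'$ is null, which is impossible.
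\end{proof}

\section{Transforms of Rank One Sheaves}

We return to the data of Theorem \ref{main}, and embed an open subset of $\Pic^\circ(Y)\times\Hilb^t(Y)$ in $\M$.

\subsection{}
Twisting by a divisor $B$ replaces $(\Lambda,b)$ by $(\Lambda+rB,\,b+aB\cdot f)$. It changes neither $a$ and $t$ nor the isomorphism classes of $\M$ and $Y$. So we may assume that $\Lambda$ is ample. Since $b$ is coprime to $ad$, we may take
$$H=\Lambda,$$
and we do so from now on. Let $Y=\YY(af,b)$, $\PP$ and $\Phi$ be as in 3.2. For a fibre sheaf $S$ put
$$\delta(S)=r\chi(S)-\Lambda\cdot c_1(S).$$
Then $\delta(\PP_y)=1$.

On a surface, two elements of the Grothendieck group with the same Chern class differ by a sum of terms $[\OO_x]-[\OO_{x'}]$ and $[L]-[L']$, with $L$ and $L'$ algebraically equivalent. Chern classes are constant in connected families, so $\Phi$ induces a bijection on Chern classes. Let $(r',\Lambda',k')$ be the class on $Y$ corresponding to $(r,\Lambda,k)$. Its Euler pairing with $\OO_y$ gives $r'=\delta(\PP_y)=1$. Its pairing with itself gives $\chi(\OO_Y)-2k'=\chi(\OO_X)-2t$, so $k'=t$ by \eqref{noether}. The torsion-free sheaves of this class are the sheaves $L\otimes\I_Z$ parameterised by
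$$\NN=\Pic^{\Lambda'}(Y)\times\Hilb^t(Y)\cong\Pic^\circ(Y)\times\Hilb^t(Y).$$
This is a smooth irreducible projective variety of dimension $q(Y)+2t$.

\begin{prop}\label{transform}
Let $G=L\otimes\I_Z$, where $c_1(L)=\Lambda'$ and $Z\subset Y$ has any finite length $n\geq0$. Then $\Phi^0(G)$ is $f$-stable, $\Phi^1(G)$ is a fibre sheaf, and the other $\Phi^i(G)$ vanish. Moreover $\Phi^1(G)$ vanishes along $X_p$ provided that $r>am_pn$ and that either $n\leq1$ or $X_p$ is irreducible.
\end{prop}

\begin{proof}
The class of $\Phi(G)$ differs from $(r,\Lambda,k)$ by $(t-n)[\PP_y]$. So $\Phi(G)$ has rank $r$ and fibre degree $d$, we have $t(\Phi G)=n$, and $\chi(\Phi G,S)=\delta(S)$ for fibre sheaves $S$. Since $\PP$ is flat over $Y$ and the fibres of $X\times_CY\to X$ are curves, the transform of any sheaf lies in degrees 0 and 1. In particular $\Phi^0$ is left exact. Put $E=\Phi^0(G)$ and $Q=\Phi^1(G)$.

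For general $p$, the object $\Phi(G)\Ltensor\OO_{X_p}\cong\Phi(L|_{Y_p})$ has only scalar endomorphisms, so the derived restriction of $\Phi(G)$ to $X_p$ is indecomposable. A complex on a smooth curve is the sum of its shifted cohomology sheaves. This one lies in degrees $-1,0,1$ and has rank $r>0$, so it is an indecomposable bundle in degree 0. It is stable because $r$ and $d$ are coprime. Thus $E$ is stable on the general fibre, and both $Q$ and the torsion of $E$ are fibre sheaves. For every $p$ the map $G\to G(Y_p)$ is injective, and hence by \eqref{linear} so is $E\to E(X_p)$. Therefore $E$ is torsion-free.

Write $Q=\bigoplus Q_p$ with $Q_p$ supported on $X_p$. Since $[E]=[\Phi G]+[Q]$ and $t(E)\geq0$, formula \eqref{change} gives
\begin{equation}\label{upper}
\sum_p\bigl(\delta(Q_p)-\tfrac12c_1(Q_p)^2\bigr)\leq n.
\end{equation}
On the other hand
$$\Hom(Q,\PP_y)=\Hom(\Phi G,\PP_y[-1])=\Hom(G,\OO_y[-1])=0.$$
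Suppose that $Q_p\neq0$, and put $\rho=\Lambda\cdot c_1(Q_p)/d\geq0$. Lemma \ref{slope} says that $a\chi(Q_p)-b\rho>0$. Using $br-ad=1$ we find
\begin{equation}\label{lower}
a\,\delta(Q_p)=\rho+r\bigl(a\chi(Q_p)-b\rho\bigr)>0.
\end{equation}
So every non-zero $Q_p$ has $\delta(Q_p)\geq1$. If $n\leq1$, then \eqref{upper} forces $c_1(Q_p)^2=0$, and this equality also holds if $X_p$ is irreducible. In either case $c_1(Q_p)$ is a multiple of $F_p$, so $m_p\rho$ is an integer. Now \eqref{upper} and \eqref{lower} give $an\geq a\,\delta(Q_p)\geq r/m_p$.
\end{proof}

\subsection{}
Put $\V=\{G\in\NN:\Phi^1(G)=0\}$.

\begin{cor}\label{open}
The set $\V$ is open and non-empty, and $\Phi$ defines an open immersion $\beta:\V\to\M$. Under the hypotheses of Theorem \ref{main}(ii) one has $\V=\NN$.
\end{cor}

\begin{proof}
The last statement is immediate from Proposition \ref{transform}. The case $n=0$ of that result shows that $\Phi(L)$ is a sheaf. So if $Z$ consists of distinct points $y_i$, then
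\begin{equation}\label{coker}
\Phi^1(L\otimes\I_Z)=\coker\Bigl(\Phi(L)\lra\bigoplus\PP_{y_i}\Bigr).
\end{equation}
As $r>a$, the case $n=1$ shows that $\Phi(L)\to\PP_y$ is onto whenever $\PP_y$ lies on a smooth fibre. Taking $t$ such sheaves on distinct fibres gives a point of $\V$.

Apply $\Phi$ to the universal family over $\NN$. The top cohomology sheaf $\Phi^1$ commutes with base change, so $\V$ is open. Over $\V$ we get a flat family of $f$-stable sheaves by 2.4, and hence a morphism $\beta$. It is injective because $\Phi$ is an equivalence. At $\beta(G)$ the dimension of $\M$ is $\dim\Ext^1(G,G)$, which equals $\dim\NN$ by \eqref{positive} applied on $Y$. By Zariski's main theorem, an injective morphism between smooth complex varieties of equal dimension is an open immersion.
\end{proof}

\section{Irreducibility of the Moduli Space}

It remains to show that $\beta(\V)$ meets every component of $\M$.

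\subsection{}
Call a fibre sheaf $S$ \emph{critical} if $\delta(S)>0$ and $\delta(T)\leq0$ for every proper subsheaf $T\subset S$.

\begin{lemma}\label{critical}
\begin{enumerate}
\item[(a)] Every fibre sheaf with $\delta>0$ has a critical subsheaf.
\item[(b)] If $S$ is critical, its non-zero quotients have $\delta>0$, and every non-zero map $S\to S\otimes\omega$ is an isomorphism. In particular $\dim\Hom(S,S\otimes\omega)\leq1$.
\item[(c)] A fibre sheaf with $\delta=1$ is critical iff it is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Among the subsheaves with $\delta>0$, minimise first $\Lambda\cdot c_1$ and then $\delta$. This works because a proper subsheaf with the same $c_1$ has smaller $\delta$.

(b) The first claim follows from the additivity of $\delta$. The image of a non-zero map $S\to S\otimes\omega$ therefore has $\delta>0$. Since $S\otimes\omega$ is critical, the map is onto. The two sheaves have the same Hilbert polynomial, so it is an isomorphism.

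(c) A non-zero sheaf of finite length has $\delta\geq r>1$, so a critical sheaf with $\delta=1$ is pure of dimension 1. Now $r\mu-1=\delta/(\Lambda\cdot c_1)$. Thus a pure sheaf $S$ with $\delta(S)=1$ is stable iff
$$\delta(T)<\frac{\Lambda\cdot c_1(T)}{\Lambda\cdot c_1(S)}$$
for all non-zero proper subsheaves $T$. The right-hand side lies in $(0,1]$, so this says that $\delta(T)\leq0$.
\end{proof}

\subsection{}
An \emph{enlargement} of $E\in\M$ is a sheaf $E'$ with $E\subset E'\subset E(X_p)$ for some $p\in C$. It is $f$-stable, and there is an exact sequence
\begin{equation}\label{enlarge}
0\lra E\overset{j}{\lra}E'\lra S\lra0
\end{equation}
with $S$ a fibre sheaf.

\begin{lemma}\label{general}
Every component of $\M$ contains a point $E$ all of whose enlargements have the following properties.
\begin{enumerate}
\item[(a)] For each $\xi\in\Ext^1(E,E)$ there is $\xi'\in\Ext^1(E',E')$ with $j\xi=\xi'j$.
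\item[(b)] If $S$ is stable, $\delta(S)=1$, $c_1(S)^2=0$ and $\Hom(E',S)=\C$, then the moduli space $\YY=\YY(c_1(S),\chi(S))$ has dimension at least 2.
\end{enumerate}
\end{lemma}

Note that $\delta(S)=1$ implies the coprimality needed to define $\YY$.

\begin{proof}
We show that each property holds outside countably many subvarieties of dimension less than $\dim\M$.

(a) The triples $(E,p,E')$ are the points of the relative Quot scheme of the family $E(X_p)/E$ over $\M\times C$. This is a countable disjoint union of schemes of finite type. On each of them, the points at which the tangent map to $\M$ is not onto have image of dimension less than $\dim\M$. This is generic smoothness, in a form which allows the source to be singular or non-reduced ([9], Proposition III.10.6). For $E$ outside these images, every first-order deformation $\xi$ of $E$ extends to a deformation of the map $j$. The resulting deformation $\xi'$ of $E'$ satisfies $j\xi=\xi'j$.

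(b) There are countably many possible Chern classes for $S$. Fix one with $\dim\YY\leq1$. By \eqref{change} we have $t(E')=t-1$, so $E'$ lies in a moduli space $\M'$ of dimension $\dim\M-2$. The pairs $(E',S)$ for which $\Hom(E',S)$ is spanned by a surjection form a locally closed subset of $\M'\times\YY$. Taking kernels maps this subset to $\M$, with image of dimension at most $\dim\M-1$.
\end{proof}

The next result is the main step.

\begin{prop}\label{key}
Let $E$ be as in Lemma \ref{general}, and let $E'$ be an enlargement with $S=E'/E$ critical. Then $\Hom(E',S)=\C$ and $\Ext^i(E',S)=0$ for $i\neq0$. Moreover $c_1(S)=\rho f$ for an integer $\rho\geq a$.
\end{prop}

\begin{proof}
We claim that every map $u:E'\to S\otimes\omega$ vanishes on $E$. Let $\epsilon\in\Ext^1(S,E)$ be the class of \eqref{enlarge}, so that $j\epsilon=0$. We use the same letters for maps and their twists by $\omega$. For each $\xi\in\Ext^1(E,E)$, Lemma \ref{general}(a) and the symmetry of the trace give
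$$\tr(\epsilon uj\xi)=\tr(\epsilon u\xi'j)=\tr(j\epsilon u\xi')=0\quad\text{in }H^2(X,\omega).$$
By Serre duality, $\epsilon uj=0$ in $\Ext^1(E,E\otimes\omega)$. Hence $uj$ lifts to a map $s:E\to E'\otimes\omega$, which we may suppose to be non-zero.

As in 2.2, $s$ is multiplication by a rational section of $\omega$ with vertical divisor. This divisor has degree zero on every vertical curve, so its part along $X_p$ is $nF_p$ for some $n\in\Z$. If $n<0$ then $E\subset E'(-F_p)$, so $E'|_{F_p}$ is a quotient of $S$. But $E'|_{F_p}$ has $c_1=rF_p$ and $\chi=\Lambda\cdot F_p$, hence $\delta=0$, contrary to Lemma \ref{critical}(b). So $n\geq0$, and $s$ maps $E$ into $E\otimes\omega$ near $X_p$. Thus $uj=0$, as claimed.

It follows that $\Hom(E',S\otimes\omega)=\Hom(S,S\otimes\omega)$. Also $\Ext^2(E',S\otimes\omega)$ is dual to $\Hom(S,E')=0$. Therefore \eqref{rr} gives
$$\delta(S)-c_1(S)^2+\dim\Ext^1(E',S\otimes\omega)=\dim\Hom(S,S\otimes\omega)\leq1.$$
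Since $\delta(S)\geq1$ and $c_1(S)^2\leq0$, we conclude that
$$\delta(S)=1,\quad c_1(S)^2=0,\quad S\otimes\omega\cong S,\quad \Ext^1(E',S)=0,\quad \Hom(E',S)=\C.$$
By Lemma \ref{critical}(c), $S$ is stable. Lemma \ref{general}(b) and Proposition \ref{equiv} now show that $c_1(S)=\rho f$ with $\rho$ a positive integer. Finally, $r\chi(S)-\rho d=1$ implies $\rho\equiv a\pmod r$, and so $\rho\geq a$.
\end{proof}

\subsection{}
We can now prove Theorem \ref{main}. Take $E$ as in Lemma \ref{general}, in any component of $\M$, and put $G=\Phi^{-1}(E)$. We show that $G$ is a torsion-free sheaf near each point $y\in Y$. Put $p=\hat\pi(y)$.

The groups $\Ext^i(G,\OO_y)=\Ext^i(E,\PP_y)$ vanish for $i\neq0,1$, since $E$ is torsion-free, and their Euler characteristic is 1. If $\Ext^1(E,\PP_y)=0$, it follows that $G$ is a line bundle near $y$.

Otherwise $\Ext^1(\PP_y,E)\neq0$ by Serre duality. The map from this group to $\Ext^1(\PP_y,E(X_p))$ is zero, because $\PP_y$ is an $\OO_{X_p}$-module. So there is a non-zero map
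$$\psi:\PP_y\lra E(X_p)/E.$$
By Lemma \ref{critical}, $\PP_y$ is critical, so the image of $\psi$ has $\delta>0$ and contains a critical sheaf $S=E'/E$. Proposition \ref{key} gives $\Lambda\cdot c_1(S)\geq\Lambda\cdot c_1(\PP_y)$. Hence the kernel of $\psi$ has finite length, and is zero by purity. Then $S$ is a subsheaf of $\PP_y$ with $\delta>0$, so $S=\PP_y$.

Applying $\Phi^{-1}$ to \eqref{enlarge} gives a triangle
$$G\lra\Phi^{-1}(E')\lra\OO_y\lra G[1]$$
whose second map is non-zero. By Proposition \ref{key}, $\Phi^{-1}(E')$ is a line bundle near $y$. So near $y$ the object $G$ is isomorphic to the ideal sheaf of $y$.

Thus $G$ is a torsion-free sheaf of class $(1,\Lambda',t)$, and $\Phi(G)=E$ is a sheaf. This means that $G\in\V$ and $E=\beta(G)$. The non-empty irreducible open set $\beta(\V)$ therefore meets every component of the smooth scheme $\M$, which proves (i). Under the hypotheses of (ii), $\V=\NN$ is projective, so the open immersion $\beta$ is onto. This completes the proof.\qed

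\section{Multiple and Reducible Fibres}

In this section we prove Theorem \ref{false}. Nothing above depends on it.

\subsection{}
We first give conditions under which any isomorphism between $\M$ and $\NN$ forces $\beta$ to be one.

\begin{lemma}\label{rigid}
Suppose that $C=\Proj^1$, $\chi(\OO_X)=3$, $m\leq2$ and $(r,a,t)=(3,1,2)$, and that the $j$-invariant of the fibres is not constant. If $\M\cong\NN$, then $\V=\NN$.
\end{lemma}

\begin{proof}
By \eqref{noether} and the canonical bundle formula, $\omega_Y$ is nef, $p_g(Y)=2$, $q(Y)=0$, and the canonical map of $Y$ is $\hat\pi$. So $\NN=\Hilb^2(Y)$. As $H^0(\omega_\NN)=\Sym^2H^0(\omega_Y)$, the canonical map of $\NN$ is the natural map to $\Sym^2\Proj^1=\Proj^2$.

We claim that every birational automorphism $h$ of $\NN$ is regular. It preserves the canonical fibration, so it induces birational maps between general fibres $Y_{p_1}\times Y_{p_2}$, and these are isomorphisms because the fibres are Abelian surfaces. For very general $p_1,p_2$ the two factors are not isogenous, so their translates are the only elliptic curves in the product. Hence $h$ preserves the unordered pair of $j$-invariants. We can therefore write
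$$h\{y,z\}=\{\alpha(y,z),\alpha(z,y)\},$$
where $\alpha:Y\times Y\dashrightarrow Y$ is rational and the fibres through $y$ and $\alpha(y,z)$ have the same $j$-invariant. For general $y$ the map $\alpha(y,-)$ takes values in an elliptic curve, so it is constant because $q(Y)=0$. Thus $h$ is induced by a rational self-map of $Y$, necessarily of degree one. This map is an automorphism since $\omega_Y$ is nef, and the claim follows.

So if $\M\cong\NN$, then $\beta$ extends to an isomorphism $\bar\beta:\NN\to\M$. Consider
$$W=\{(Z,y)\in\NN\times Y:\Ext^1(\bar\beta(Z),\PP_y)\neq0\}.$$
The groups $\Ext^i(\bar\beta(Z),\PP_y)$ vanish for $i\neq0,1$ and have Euler characteristic 1. So $W$ is locally the degeneracy locus of an $e\times(e+1)$ matrix, and each of its components has dimension at least 4. The fibres of $W\to\NN$ have dimension at most 1, since for $y$ general the $\Ext^1$ vanishes by stability and the inequality $d/r<b/a$.

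By Proposition \ref{transform} and \eqref{coker}, a subscheme $Z\notin\V$ is supported over a single point $p$ for which $X_p$ is not integral. Hence $\dim(\NN\setminus\V)\leq2$, and no component of $W$ lies over $\NN\setminus\V$. Over $\V$ the condition defining $W$ is $y\in Z$. Taking closures, we see that all fibres of $W\to\NN$ are finite.

For any $E\in\M$, the object $\Phi^{-1}(E)$ is therefore locally a complex $\OO^e\to\OO^{e+1}$, in degrees $-1$ and 0, whose map has rank $e$ outside a finite set. Such a map is injective. Its cokernel has projective dimension at most 1 and is locally free outside a finite set, so it is torsion-free. Thus $\beta(\V)=\M$, and so $\V=\NN$.
\end{proof}

\subsection{}
Consider the following two surfaces over $\Proj^1$.
\begin{enumerate}
\item[(A)] Take an elliptic fibration on a general Enriques surface, with two smooth double fibres and twelve nodal fibres, and pull it back by a general map $\Proj^1\to\Proj^1$ of degree 3. All fibres are irreducible. Let $\Lambda_0$ be the pull-back of a divisor of fibre degree 2.
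\item[(B)] Take the minimal resolution of the Weierstrass surface $v^2=u(u-g_1)(u-g_2)$, with $g_1,g_2$ general binary sextics. It has eighteen singular fibres, all of type $I_2$ and so reduced. Let $\Lambda_0=2\sigma$, where $\sigma$ is a section.
\end{enumerate}
Both have $\chi(\OO_X)=3$ and non-constant $j$-invariant. Put $r=3$ and $\Lambda=\Lambda_0+3B+nf$, with $B$ sufficiently ample and $n\geq0$. Then $d\equiv2\pmod3$, so $a=1$. We have $t=3k-\Lambda^2-12$, and increasing $n$ by 1 adds $2d$ to $\Lambda^2$. So we can choose $n$ and $k$ with $t=2$.

By Lemma \ref{rigid} and \eqref{coker}, it is enough to find distinct points $y_1,y_2$ of $Y$ such that the rank 3 torsion-free sheaf $\Phi(L)$ has no surjection onto $\PP_{y_1}\oplus\PP_{y_2}$.

In case (A), take any two points lying over a double fibre $2F$. The natural map $\PP_{y_i}(-F)\to\PP_{y_i}$ is a map between stable sheaves of equal slope, and it is not onto, so it is zero. Thus each $\PP_{y_i}$ is an $\OO_F$-module of rank 2. Their sum has rank 4 on $F$, so it is not a quotient of $\Phi(L)$.

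In case (B), let $C_0+C_1$ be a singular fibre with $\sigma\cdot C_0=1$. Then $\Lambda\cdot C_0\equiv2$ and $\Lambda\cdot C_1\equiv0$ modulo 3, so there are line bundles $R_i$ on $C_i$ with $\delta(R_0)=1$ and $\delta(R_1)=0$. Any non-split extension
$$0\lra R_1\lra P\lra R_0\lra0$$
is critical. Indeed, a subsheaf which does not surject onto $R_0$ has $\delta\leq0$. A proper subsheaf which does surject meets $R_1$ in a non-zero proper subsheaf, and so has $\delta\leq-2$. By Lemma \ref{critical}(c), $P$ is a point of $Y$.

Since $\Ext^1(R_0,R_1)$ has dimension $C_0\cdot C_1=2$, we obtain non-isomorphic sheaves $\PP_{y_1}$ and $\PP_{y_2}$ which both surject onto $R_0$. If $\Phi(L)$ surjected onto their sum, it would surject onto $R_0\oplus R_0$. By \eqref{change}, the kernel $K$ of this last map would be an $f$-stable sheaf with
$$t(K)=t(\Phi L)+2\delta(R_0)+\tfrac12(2C_0)^2=0+2-4<0,$$
contradicting \eqref{positive}. This proves Theorem \ref{false}.\qed

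\section*{References}

\small

[1] {\it I.V. Artamkin,} On deformation of sheaves, Math. USSR-Izv. {\bf 32} (1989), 663-668.

[2] {\it M.F. Atiyah,} Vector bundles over an elliptic curve, Proc. London Math. Soc. {\bf 7} (1957), 414-452.

[3] {\it W. Barth, C. Peters, A. Van de Ven,} Compact Complex Surfaces, Springer-Verlag, 1984.

[4] {\it M. Bernardara, G. Hein,} The Euclid-Fourier-Mukai algorithm for elliptic surfaces, Asian J. Math. {\bf 18} (2014), 345-364; arXiv:1002.4986.

[5] {\it A.I. Bondal, D.O. Orlov,} Semiorthogonal decomposition for algebraic varieties, alg-geom/9506012; see also [10], Proposition 7.1.

[6] {\it T. Bridgeland,} Fourier-Mukai transforms for elliptic surfaces, J. reine angew. Math. {\bf 498} (1998), 115-133. References are to the version alg-geom/9705002.

[7] {\it T. Bridgeland,} Equivalences of triangulated categories and Fourier-Mukai transforms, Bull. London Math. Soc. {\bf 31} (1999), 25-34.

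[8] {\it R. Friedman,} Vector bundles and SO(3)-invariants for elliptic surfaces, J. Amer. Math. Soc. {\bf 8} (1995), 29-139.

[9] {\it R. Hartshorne,} Algebraic Geometry, Springer-Verlag, 1977.

[10] {\it D. Huybrechts,} Fourier-Mukai Transforms in Algebraic Geometry, Oxford University Press, 2006.

[11] {\it D. Huybrechts, M. Lehn,} The Geometry of Moduli Spaces of Sheaves, 2nd ed., Cambridge University Press, 2010.

[12] {\it S. Mukai,} Symplectic structure of the moduli space of sheaves on an abelian or K3 surface, Invent. math. {\bf 77} (1984), 101-116.

[13] {\it S. Mukai,} On the moduli space of bundles on K3 surfaces I, in: Vector Bundles on Algebraic Varieties, Oxford University Press (1987), 341-413.

[14] {\it C.T. Simpson,} Moduli of representations of the fundamental group of a smooth projective variety I, Publ. Math. I.H.E.S. {\bf 79} (1994), 47-129.

[15] {\it K. Yoshioka,} Some notes on the moduli of stable sheaves on elliptic surfaces, Nagoya Math. J. {\bf 154} (1999), 73-102; alg-geom/9705007.

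[16] {\it K. Yoshioka,} Wall crossing for moduli of stable sheaves on an elliptic surface, arXiv:2010.03163.

\end{document}
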